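# Reflexive and nuclear models of classical differential linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerjean made linear negation involutive by giving locally convex spaces their weak topologies. She asked for models made instead of reflexive spaces, and of nuclear spaces. We construct both, for full differential linear logic with promotion and antiderivatives. In both, negation is the ordinary strong dual. The first consists of complete Montel spaces, and its non-linear maps are all smooth maps. The second consists of complete reflexive nuclear spaces, and its non-linear maps are all entire maps. We also prove that smooth maps and antiderivatives are impossible in Kerjean's category, and that a smooth model cannot be both reflexive and nuclear.

## 1. Introduction

A *model of classical differential linear logic* (DiLL) is a ∗-autonomous category with finite biproducts, a coalgebra modality $!$ having the Seely isomorphisms, and a deriving transformation [E18; Lem, §2]. In particular, promotion is interpreted and $!$ can be iterated.

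We write *lcs* for a Hausdorff locally convex space over $\mathbb K=\mathbb R$ or $\mathbb C$. *Reflexive* has its usual meaning: $E\to(E'_\beta)'_\beta$ is a topological isomorphism, where $\beta$ denotes uniform convergence on bounded sets.

### Previous results

Kerjean [K16] showed that lcs with their weak topologies form a ∗-autonomous category **Weak**, whose tensor product is algebraic. She proposed an exponential whose non-linear maps are formal sequences of monomials. There are no smooth maps and no integration. Her conclusion poses two problems: construct a model from reflexive spaces, where integration should be available, and construct the exponential of DiLL in nuclear spaces.

The best results we know are these.

* Blute, Ehrhard and Tasson [BET] model *intuitionistic* DiLL by convenient vector spaces and smooth maps. Lemay [Lem] proved that this model has antiderivatives. Kerjean and Tasson [KT] gave a power series analogue. These categories are not ∗-autonomous.
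* Ehrhard's Köthe model [E02] is classical and analytic. Its objects are sequence spaces, which need be neither reflexive nor nuclear.
* Dabrowski and Kerjean [DK] built smooth classical models, including a variant based on nuclear spaces. They replace the strong dual by modified Arens or Mackey duals, so their objects need not be reflexive in the usual sense.
* Kerjean [K18] uses reflexive nuclear Fréchet and DF spaces, but defines $!$ only on finite-dimensional spaces. The higher-order version of Kerjean and Lemay [KL] is polarized, and its exponential is functorial only on isomorphisms.

The 2026 model of Breuvart, Kerjean and Mirwasser [BKM, §2.1] still lacks promotion. They name the obstacles: reflexive spaces are not stable under tensor products, and their $!E$ is available only for finite-dimensional $E$.

### New results

Write $\mathcal O(E,F)$ for the smooth maps if $\mathbb K=\mathbb R$ and for the entire maps if $\mathbb K=\mathbb C$, in the sense of Kriegl and Michor (see §2). Put $\mathcal O(E)=\mathcal O(E,\mathbb K)$.

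**Theorem A (reflexive model).** *Over either field, the category of lcs and continuous linear maps has a full subcategory **App** with the following properties.*

1. *Every object is complete, ultrabornological, Montel and reflexive.*
2. *It is a model of classical DiLL with antiderivatives, countable products and countable coproducts.*
3. *Negation is the strong dual, the tensor product is the completed inductive tensor product, and $!E=\mathcal O(E)'_\beta$. The co-Kleisli maps $E\to F$ are exactly the elements of $\mathcal O(E,F)$, with their usual composition and derivative.*
4. *It contains every Fréchet–Schwartz space with the bounded approximation property. It also contains $\mathcal S(\mathbb R^d)$, $C^\infty(M)$, $C_c^\infty(M)$ and their duals, for every second countable finite-dimensional manifold $M$.*

**Theorem B (nuclear model).** *Over $\mathbb C$, the category **App** has a full subcategory **Nuc** of nuclear spaces that also satisfies (1)–(3). It contains every nuclear Fréchet space with a Schauder basis, as well as $\mathcal S(\mathbb R^d)$, $C^\infty(M)$, $C_c^\infty(M)$ and their duals.*

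These theorems solve the two problems. The next one explains why we must leave **Weak**, and why Theorem B uses entire maps. Precise statements are in §6.

**Theorem C (obstructions).**

1. *No exponential on **Weak** has antiderivatives, and over $\mathbb R$ none has the smooth maps as its co-Kleisli maps.*
2. *In a model made of reflexive spaces whose co-Kleisli maps are the smooth maps, $!!\mathbb R$ is not nuclear.*

The objects of **App** are the convenient spaces with the *$c^\infty$-approximation property*. This property was studied by Adam; see [KM, §6]. We claim no novelty for its linear theory, which we prove for completeness. The new point is that it survives the exponential, because $T\mapsto{!T}$, although not linear, is smooth. Theorem B adapts, without using a basis, the monomial expansions and A-nuclear spaces of Boland and Dineen [BD, Din].

**Scope.** Unlike [K16], we restrict the class of spaces. Some restriction is needed even among reflexive spaces, since the completed tensor square of $\ell^2$ is the non-reflexive space of trace class operators. We do not know whether every nuclear Fréchet space lies in **App**.

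We do not use the exponential of [K16]. Its composition law $(g\circ f)_p=\sum_{k\mid p}g_k\circ f_{p/k}$ is not associative as printed. For $f=g=x+x^2$ and $h=x^2$, the degree four parts of $h\circ(g\circ f)$ and $(h\circ g)\circ f$ are $4x^4$ and $2x^4$.

## 2. Convenient calculus

A sequence $x_n$ *Mackey converges* to $x$ if $t_n(x_n-x)$ is bounded for some $t_n\to\infty$. A set is *M-closed* if it contains the limits of its Mackey convergent sequences. The *M-closure* of a set is its smallest M-closed superset. It can be larger than the set of Mackey limits.

An lcs is *locally complete* if every closed bounded absolutely convex set $B$ is the unit ball of a Banach space $E_B$. It is *convenient* if it is also bornological. A locally complete space becomes convenient when given the finest locally convex topology with the same bounded sets, its *bornologification*. Subspaces and function spaces below carry this topology. Let **Con** be the category of convenient spaces and continuous (equivalently, bounded) linear maps.

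A map is *smooth* if it takes smooth curves to smooth curves. A map of complex spaces is *entire* if it is smooth with complex linear derivatives. A set of such maps $f$ is bounded if, for every smooth curve $c$ and every $k$, the derivatives $(f\circ c)^{(k)}$ are uniformly bounded on compact intervals.

We use the following standard facts [FK; KM, §§2–5, 7].

**(F1)** Convenient spaces are ultrabornological, hence barrelled. They are stable under countable products, countable direct sums and M-closed subspaces. The space $L(E,F)$ of continuous linear maps, with the bornologification of the topology of bounded convergence, is convenient. Its bounded, pointwise bounded and equicontinuous subsets coincide. With this internal hom, **Con** is symmetric monoidal closed. Its tensor product $\hat\otimes$ represents bounded bilinear maps.

**(F2)** The space $\mathcal O(E,F)$ is convenient, and
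$$\mathcal O(E\times F,G)\cong\mathcal O(E,\mathcal O(F,G)).$$
Bounded multilinear maps belong to $\mathcal O$, and smooth linear maps are bounded. The subspace $L(E,F)\subset\mathcal O(E,F)$ is M-closed and has the induced bounded sets. Smoothness of a map into an M-closed subspace can be tested in the ambient space. We have $df\in\mathcal O(E,L(E,F))$. The chain rule, symmetry of second derivatives and differentiation under $\int_0^1$ hold. The space $\mathcal O(\mathbb K^n)$ is the usual Fréchet space of smooth or entire functions.

**(F3)** Preimages of M-closed sets under smooth maps are M-closed [KM, 2.13]. Closed sets are M-closed. The converse holds in Fréchet spaces and in strong duals of Fréchet–Schwartz spaces [KM, 4.11]. In particular, smooth maps on a Banach space are continuous.

Put $E^*=L(E,\mathbb K)$ and let $j:E\to E^{**}$ be the canonical injection. Weakly bounded sets are bounded, so $B$ is bounded if and only if $j(B)$ is. Since $E$ is locally complete, $j(E)$ is therefore M-closed.

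We next recall the intuitionistic model. Over $\mathbb R$ it is due to [FK, BET, Lem]; over $\mathbb C$ it is a variant of [KT]. Let $\delta:E\to\mathcal O(E)^*$ send $x$ to the evaluation $\delta_x$. By (F2), $\delta$ belongs to $\mathcal O$. Define $!E$ as the M-closure of the span of $\delta(E)$.

Here and below, the M-closure $\overline V$ of a subspace $V$ is a subspace. Indeed, (F3) applied to translations gives first $V+\overline V\subset\overline V$ and then $\overline V+\overline V\subset\overline V$. Scalars are treated in the same way.

**Proposition 2.1.** *Composition with $\delta$ is an isomorphism $L(!E,F)\cong\mathcal O(E,F)$. With this $!$, the category **Con** has all the structure of a model of DiLL except ∗-autonomy, and it has antiderivatives.*

*Proof.* Given $f\in\mathcal O(E,F)$, transpose the map $F^*\to\mathcal O(E)$, $\ell\mapsto\ell\circ f$. The result $\mathcal O(E)^*\to F^{**}$ sends $\delta_x$ to $j(f(x))$. By (F3) it sends $!E$ into $j(F)$, so it defines $\hat f\in L(!E,F)$ with $\hat f\circ\delta=f$. This construction is bounded and linear in $f$. Since kernels are M-closed, a continuous linear map on $!E$ is determined by its values on the $\delta_x$. This proves the first claim.

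Define the functor, dereliction, digging, contraction, weakening and deriving transformation by
$$!T\,\delta_x=\delta_{Tx},\qquad \varepsilon\delta_x=x,\qquad \mathsf p\,\delta_x=\delta_{\delta_x},$$
$$\Delta\delta_x=\delta_x\otimes\delta_x,\qquad \mathsf w\,\delta_x=1,\qquad \mathsf D(\delta_x\otimes v)=d\delta(x)v.$$
Naturality and the equations of a coalgebra modality hold on each $\delta_x$, hence everywhere. Co-Kleisli composition is composition of functions.

We have $!0=\mathbb K$ and
$$L(!E\,\hat\otimes\,!F,G)\cong\mathcal O(E,\mathcal O(F,G))\cong L(!(E\times F),G).$$
So the Seely map $\delta_{(x,y)}\mapsto\delta_x\otimes\delta_y$ is invertible.

The constant, Leibniz, linear and chain rules for $\mathsf D$ follow by differentiating the formulas for $\mathsf w,\Delta,\varepsilon,\mathsf p$ in $x$. The interchange rule is the symmetry of $d^2\delta$.

Put $\mathsf N=\mathsf D(1\otimes\varepsilon)\Delta$. Having antiderivatives means that $\mathsf J=1+\mathsf N$ is invertible [E18]. The version in [Lem] asks that $\mathsf K=\mathsf N+{!(0)}$ be invertible. We prove both.

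Precomposition with $\mathsf N$ acts on $\mathcal O(E,F)$ by $f\mapsto(x\mapsto df(x)x)$, which commutes with dilations of the variable. By the fundamental theorem of calculus, the actions of $\mathsf J$ and $\mathsf K$ have inverses sending $g$ to
$$x\mapsto\int_0^1g(tx)\,dt\qquad\text{and}\qquad x\mapsto g(0)+\int_0^1\!\!\int_0^1dg(stx)x\,ds\,dt$$
respectively. This holds for all $F$, so $\mathsf J$ and $\mathsf K$ are invertible by the Yoneda lemma. ∎

## 3. Approximable spaces

**Definition 3.1.** Let $\mathcal A(E,F)$ be the M-closure of the finite rank operators in $L(E,F)$. A convenient space $E$ is *approximable* if $1_E\in\mathcal A(E,E)$. Let **App** be the full subcategory of approximable spaces.

Each $\mathcal A(E,F)$ is a linear subspace. By (F3), composing an element of $\mathcal A$ on either side with a continuous linear map gives an element of $\mathcal A$. Hence *every operator that factors through an approximable space lies in $\mathcal A$*.

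**Lemma 3.2.** *Approximable spaces are stable under retracts, countable products and countable direct sums.*

*Proof.* The identity of a retract of $E$ factors through $E$.

Let $E$ be the product or sum of approximable spaces $E_i$. The projection $P_n$ onto the first $n$ factors is a finite sum of operators factoring through the $E_i$, so $P_n\in\mathcal A(E,E)$. For $x\in E$, the sequence $n(x-P_nx)$ is bounded. In a sum it is eventually zero, and in a product each coordinate is eventually zero. By (F1), $P_n$ Mackey converges to $1_E$. ∎

The following lemma treats the linear and the non-linear connectives together.

**Lemma 3.3 (transfer).** *Let $\Phi$ be a covariant or contravariant functor from **Con** to itself. Suppose that every $\Phi(\mathbb K^n)$ is approximable and that every map*
$$L(E,E)\to L(\Phi E,\Phi E),\qquad T\mapsto\Phi T$$
*is smooth. Then $\Phi$ preserves approximable spaces.*

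*Proof.* By (F3), the set $\{T:\Phi T\in\mathcal A(\Phi E,\Phi E)\}$ is M-closed. If $T$ has finite rank, it factors through some $\mathbb K^n$. Then $\Phi T$ factors through $\Phi(\mathbb K^n)$, so $T$ belongs to this set. The set therefore contains $\mathcal A(E,E)$. If $E$ is approximable it contains $1_E$, and $\Phi1_E=1_{\Phi E}$. ∎

**Corollary 3.4.** *If $E$ and $F$ are approximable, so are $E\hat\otimes F$, $L(E,F)$ and $E^*$.*

*Proof.* The functors $-\hat\otimes F$ and $L(-,F)$ act on operators by bounded linear maps, and both send $\mathbb K^n$ to $F^n$. ∎

**Proposition 3.5.** *Let $E$ be approximable. Then $j:E\to E^{**}$ is an isomorphism, and $E^*=E'_\beta$ topologically. Moreover, $E$ is reflexive, complete and Montel.*

*Proof.* Fix $\xi\in E^{**}$. The map $T\mapsto T^{**}\xi$ from $L(E,E)$ to $E^{**}$ is bounded and linear. It sends the rank one operator $\ell(\cdot)v$ to $\xi(\ell)j(v)$. So it sends all finite rank operators, and hence all of $\mathcal A(E,E)$, into the M-closed subspace $j(E)$. Taking $T=1_E$ gives $\xi\in j(E)$. Thus $j$ is a bijection that preserves and reflects boundedness, so it is an isomorphism.

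Like any lcs, $E^*$ carries the topology of uniform convergence on the equicontinuous subsets of its dual. By (F1) these are the bounded subsets of $E^{**}$, that is, the sets $j(B)$ with $B\subset E$ bounded. Hence $E^*=E'_\beta$.

The same applies to $E^*$, by Corollary 3.4. Therefore $E\cong(E^*)'_\beta=(E'_\beta)'_\beta$. As the strong dual of a bornological space, $E$ is complete.

Mackey convergence of operators implies uniform convergence on bounded sets. So the operators sending bounded sets to precompact sets form an M-closed set. It contains the finite rank operators, and hence $1_E$. Since $E$ is complete and barrelled, it is Montel. ∎

**Proposition 3.6.** *The spaces in Theorem A(4), and the spaces $\mathcal O(\mathbb K^n)$, are approximable.*

*Proof.* Let $E$ be a Fréchet–Schwartz space with the bounded approximation property. As $E$ is separable, there is an equicontinuous sequence of finite rank operators $P_n$ converging pointwise to $1_E$.

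Let $(p_k)$ be a fundamental sequence of seminorms. Choose continuous seminorms $q_k$ with $p_k(x-P_nx)\le q_k(x)$ for all $n$ and $x$. By the Schwartz property, some zero neighbourhood $U_k$ is precompact for $q_k$. Consequently
$$a_{k,n}:=\sup_{x\in U_k}p_k(x-P_nx)\longrightarrow0\qquad(n\to\infty).$$
A diagonal choice gives $t_n\to\infty$ with $\sup_nt_na_{k,n}<\infty$ for every $k$. Then $t_n(1_E-P_n)$ is bounded, so $E$ is approximable.

This covers $C^\infty(\mathbb T^d)$, $\mathcal S(\mathbb R^d)$ and the entire functions on $\mathbb C^n$, using the Fourier, Hermite and monomial bases.

Cover $M$ by a countable locally finite family of relatively compact open sets $V_i$, each identified with an open subset of $\mathbb T^d$. Choose $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2=1$. The maps
$$f\mapsto(\chi_if)_i,\qquad(g_i)_i\mapsto\sum_i\chi_ig_i \tag{1}$$
make $C^\infty(M)$ a retract of $\prod_iC^\infty(\mathbb T^d)$, and $C_c^\infty(M)$ a retract of $\bigoplus_iC^\infty(\mathbb T^d)$. Apply Lemma 3.2. The strong duals are covered by Corollary 3.4 and Proposition 3.5. ∎

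## 4. The exponential and Theorem A

**Proposition 4.1.** *If $E$ is approximable, so is $!E$.*

*Proof.* We check the hypotheses of Lemma 3.3.

The space $\mathcal O(\mathbb K^n)$ is reflexive, so by Hahn–Banach the $\delta_x$ span a dense subspace of its strong dual. In that dual, M-closed sets are closed by (F3). Hence $!\mathbb K^n=\mathcal O(\mathbb K^n)^*$. This space is approximable by Proposition 3.6 and Corollary 3.4.

The map
$$L(E,E)\times E\to{!E},\qquad(T,x)\mapsto\delta_{Tx}$$
is a bounded bilinear map followed by $\delta$, so it belongs to $\mathcal O$. By (F2), so does its curried form
$$L(E,E)\to\mathcal O(E,!E)\cong L(!E,!E).$$
This curried form is $T\mapsto{!T}$. ∎

*Proof of Theorem A.* Part (1) follows from (F1) and Proposition 3.5. Part (4) is Proposition 3.6.

The full subcategory **App** of **Con** contains $0$ and $\mathbb K$. It is closed under $\hat\otimes$, $L$, $!$, countable products and countable sums. It therefore inherits all the maps and equations of Proposition 2.1, including the inverses of $\mathsf J$ and $\mathsf K$. By Proposition 3.5, $\mathbb K$ is a dualizing object. This proves (2).

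Negation is the strong dual by Proposition 3.5, and the co-Kleisli category is described by Proposition 2.1. Since $\mathcal O(E)\cong(!E)^*$, we get $!E\cong(!E)^{**}\cong\mathcal O(E)'_\beta$.

Finally, let $G$ be a complete lcs. Apply (F1) to its bornologification. It shows that separately continuous bilinear maps $E\times F\to G$ are the same as bounded ones, and correspond to continuous linear maps $E\hat\otimes F\to G$. Since $E\hat\otimes F$ is itself complete, this is the universal property of the completed inductive tensor product. ∎

**Corollary 4.2.** *For approximable $E$ and $F$, the space $\mathcal O(E,F)$ is complete, Montel and reflexive. The $\delta_x$ span an M-dense subspace of $\mathcal O(E)'_\beta$, and the kernel theorem holds:*
$$\mathcal O(E\times F)'_\beta\cong\mathcal O(E)'_\beta\,\hat\otimes\,\mathcal O(F)'_\beta .$$

*Proof.* Use $\mathcal O(E,F)\cong L(!E,F)$, the identity $!E=\mathcal O(E)'_\beta$, and the Seely isomorphism. ∎

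This applies, for example, to $C^\infty(C_c^\infty(M))$ and to every iterate of $E\mapsto C^\infty(E)$ starting from $\mathbb R^n$.

No connective was modified by double dualization. So the model of [BET] is already classical on every formula whose atoms are approximable, in particular finite-dimensional.

Since objects of **App** are barrelled and reflexive, passing to weak topologies embeds **App** in **Weak** as a full subcategory closed under negation. What changes is that the tensor product is completed.

**Remark 4.3.** Negation needs no bornologification, but general hom spaces do. Take $E=C^\infty(\mathbb R)$ and bump functions $\phi_n$ supported in $(n-\frac12,n+\frac12)$ with $\phi_n(n)=1$. The seminorm
$$p(T)=\sum_{n\ge1}\|T\phi_n\|_{C^n[0,1]}$$
is a finite sum for each continuous operator $T$ on $E$, and is lower semicontinuous for bounded convergence. If it were continuous, testing on $Tf=f(k+1)g$ would give $\|g\|_{C^{k+1}[0,1]}\le C\|g\|_{C^k[-k,k]}$ for some $k$ and all $g$, which is false. So the topology of bounded convergence on these operators is not barrelled, and hence not reflexive.

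## 5. The nuclear model

In this section $\mathbb K=\mathbb C$.

**Definition 5.1.** A convenient space $E$ is *uniformly nuclear* if, for every $r\in(0,1]$, there is a countable expansion
$$1_E=\sum_i\lambda_iR_i,\qquad\lambda_i>0,\qquad\sum_i\lambda_i^r<\infty, \tag{2}$$
where $(R_i)$ is a bounded family in $L(E,E)$ of operators of rank at most one. Let **Nuc** be the full subcategory of these spaces.

The series converges absolutely in a Banach space $L(E,E)_B$. It can therefore be rearranged freely, and $E$ is approximable.

Such a space is also nuclear. Write $R_i=\ell_i(\cdot)v_i$ and let $p$ be a continuous seminorm. By (F1), the functionals $p(v_i)\ell_i$ are equicontinuous. So (2) is a nuclear representation of the canonical map from $E$ to the Banach space associated with $p$.

**Lemma 5.2.** *Uniformly nuclear spaces are stable under retracts, $\hat\otimes$, $L$, countable products and countable direct sums. They include the spaces listed in Theorem B.*

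*Proof.* Fix $r$. For a retract, compose (2) with the inclusion and the retraction.

Given expansions $\sum\lambda_iR_i$ of $1_E$ and $\sum\lambda'_kS_k$ of $1_F$, use the coefficients $\lambda_i\lambda'_k$ and the operators $R_i\hat\otimes S_k$ or $L(R_i,S_k)$. These families are bounded. Each member factors through $\mathbb C\hat\otimes\mathbb C$ or $L(\mathbb C,\mathbb C)$, so it has rank at most one.

Let $E$ be the product or sum of spaces $E_n$ with expansions $\sum_i\lambda_{n,i}R_{n,i}$. Write $\iota_n$ and $\pi_n$ for the inclusions and projections. Choose $c_n>0$ with $\sum_i(c_n\lambda_{n,i})^r\le2^{-n}$. The operators $c_n^{-1}\iota_nR_{n,i}\pi_n$ are pointwise bounded. In a product each coordinate involves only one $n$, and in a sum each vector involves only finitely many. With coefficients $c_n\lambda_{n,i}$ they give (2).

Now let $E$ be a nuclear Fréchet space with a basis, and let $R_n$ be the coordinate projections. The Dynin–Mityagin theorem and the Grothendieck–Pietsch criterion [MV, §28] give the following. For every continuous seminorm $p$, there are a continuous seminorm $q$ and $b\in\ell^1$ with $p(R_nx)\le b_nq(x)$ for all $n$ and $x$.

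Iterate this $m\ge1/r$ times, using $R_n^m=R_n$. By Hölder's inequality we may take $b\in\ell^r$. Do so for each seminorm $p_k$ of a fundamental sequence, obtaining $b^{(k)}\in\ell^r$, and define
$$\lambda_n^r=2^{-n}+\sum_k2^{-k}\frac{(b^{(k)}_n)^r}{1+\sum_i(b^{(k)}_i)^r}.$$
Then $\lambda\in\ell^r$, and $b^{(k)}_n/\lambda_n$ is bounded in $n$ for each $k$. So $1_E=\sum\lambda_n(R_n/\lambda_n)$ has the form (2).

The remaining examples follow from the retractions (1) and from duality. ∎

**Proposition 5.3.** *If $E$ is uniformly nuclear, so is $!E$.*

*Proof.* Fix $r\in(0,1]$. Choose an expansion (2) with exponent $r/2$, and write $R_i=\ell_i(\cdot)v_i$. After adding zero operators and rescaling, we may assume that $i$ ranges over the positive integers and that $\lambda_i\le1/4$. Put $\mu_i=\sqrt{\lambda_i}$. Then $\mu_i\le1/2$ and $\mu\in\ell^r\subset\ell^1$.

Let $Z=L(!E,!E)$ and define
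$$G:\ell^1\to Z,\qquad G(w)={!\Big(\sum_iw_iR_i\Big)}.$$
The map $w\mapsto\sum w_iR_i$ is bounded and linear. The map $T\mapsto{!T}$ is entire, by the proof of Proposition 4.1. So $G$ is entire, and it is continuous by (F3). Also $G(\lambda)=1_{!E}$.

The polydisc $Q=\{w:|w_i|\le\mu_i\text{ for all }i\}$ is compact in $\ell^1$. Hence the closed absolutely convex hull $B$ of $G(Q)$ is bounded in $Z$.

For a finitely supported multi-index $\alpha$, put $C_\alpha=\partial^\alpha G(0)/\alpha!\in Z$. We claim that
$$1_{!E}=\sum_\alpha\mu^\alpha\,(\mu^\alpha C_\alpha) \tag{3}$$
is an expansion of the form (2).

*Boundedness.* For $\phi\in Z'$, Cauchy's inequalities in finitely many variables give $\mu^\alpha|\phi(C_\alpha)|\le\sup_Q|\phi\circ G|$. By the bipolar theorem, $\mu^\alpha C_\alpha\in B$.

*Summability.* We have $\sum_\alpha(\mu^\alpha)^r=\prod_i(1-\mu_i^r)^{-1}<\infty$. In particular, the series (3) converges absolutely in $Z_B$.

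*The sum.* The terms of (3) are $\lambda^\alpha C_\alpha$. Those with $\alpha$ supported in $\{1,\dots,n\}$ add up to $G(\lambda_1,\dots,\lambda_n,0,\dots)$. To see this, apply any $\phi\in Z'$ and use the Taylor expansion of an entire function on $\mathbb C^n$. Now let $n\to\infty$ and use the continuity of $G$.

*Rank.* Suppose $\alpha$ is supported in $\{1,\dots,n\}$. For $w\in\mathbb C^n$ we have $G(w)\delta_x=\delta\big(\sum_{i\le n}w_i\ell_i(x)v_i\big)$. The chain rule gives
$$C_\alpha\delta_x=\Big(\prod_{i\le n}\ell_i(x)^{\alpha_i}\Big)u_\alpha,\qquad u_\alpha=\frac1{\alpha!}\,\partial_z^\alpha\Big|_{z=0}\delta\Big(\sum_{i\le n}z_iv_i\Big).$$
The vector $u_\alpha$ does not depend on $x$. The preimage of $\mathbb Cu_\alpha$ under $C_\alpha$ is a closed subspace containing every $\delta_x$, so it is all of $!E$. Thus $C_\alpha$ has rank at most one. ∎

*Proof of Theorem B.* By Lemma 5.2 and Proposition 5.3, **Nuc** is a full subcategory of **App** that contains $0$, $\mathbb C$ and the listed examples. It is closed under $\hat\otimes$, $L$, $!$, countable products and countable sums. It therefore inherits properties (1)–(3) of Theorem A. Its objects are nuclear, as noted after Definition 5.1. ∎

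Boland [Bol] proved nuclearity of spaces of holomorphic functions for the compact-open topology. Proposition 5.3 gives it for the bornological topology, under a hypothesis that is preserved by every connective.

## 6. Proof of Theorem C

### 6.1 The category Weak

In **Weak**, the underlying space of $E\otimes F$ is the algebraic tensor product, and $(E\otimes F)'$ consists of the separately continuous bilinear forms [K16, §2.2].

Let $!$ be any coalgebra modality on **Weak** with the Seely isomorphisms. Promotion turns a point $v\in E$ into a point $\delta_v\in{!E}$ with
$$\Delta\delta_v=\delta_v\otimes\delta_v,\qquad\mathsf w\,\delta_v=1,\qquad\varepsilon\delta_v=v.$$
The Seely map sends $\delta_{(s,t)}$ to $\delta_s\otimes\delta_t$.

**Proposition 6.1.**

*(a) For every deriving transformation $\mathsf D$, the map $\mathsf J$ on $!\mathbb K$ is not surjective.*

*(b) If $\mathbb K=\mathbb R$, the map $f\mapsto f\circ\delta$ cannot be a bijection $(!\mathbb R^n)'\to C^\infty(\mathbb R^n)$ for both $n=1$ and $n=2$.*

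*Proof.* Put $H={!\mathbb K}$. The comultiplication makes $H'$ a commutative algebra with unit $\mathsf w$. Since the tensor product is algebraic, every $h\in H$ satisfies a finite identity
$$(fg)(h)=\sum_{k=1}^mf(a_k)\,g(b_k)\qquad(f,g\in H'), \tag{4}$$
with $a_k,b_k\in H$ depending only on $h$.

(a) Put $x=\varepsilon\in H'$ and identify $H\otimes\mathbb K$ with $H$. By the Leibniz and linear rules, the transpose of $\mathsf D$ is a derivation of $H'$ sending $x$ to $1$. Hence $x^n\circ\mathsf J=(n+1)x^n$.

Suppose $\mathsf Jh=\delta_1$. Then $x^n(h)=1/(n+1)$ for all $n\ge0$. By (4), the Hilbert matrix $\big(1/(i+k+1)\big)_{i,k\ge0}$ has finite rank. This is false, since it is the Gram matrix of the monomials in $L^2[0,1]$.

(b) Assume the bijection for $n=1$. It is an algebra isomorphism $H'\cong C^\infty(\mathbb R)$. Given $h$, choose a nonzero polynomial $P\in H'$ annihilating $a_1,\dots,a_m$. By (4), $h$ annihilates $P\,C^\infty(\mathbb R)$. So $h$ acts as a finite combination of derivatives of Dirac measures at the real roots of $P$.

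Take $0\ne\phi\in C_c^\infty((1,2))$. Set $F(s,t)=\phi(s/t)$ for $t\neq0$, and $F(s,0)=0$. This function is smooth off the origin and discontinuous at the origin. All its iterated partial derivatives exist everywhere, are independent of the order of differentiation, and vanish on both axes. In particular, they are separately smooth.

Applying $h$ in the variable $s$ and $h'$ in the variable $t$ therefore defines a separately continuous bilinear form on $H\times H$. By the Seely isomorphism it gives $f\in(!\mathbb R^2)'$ with $f\circ\delta=F$, which is not smooth. ∎

### 6.2 Smoothness, reflexivity and nuclearity

Let $E$ be a real locally complete space. A *smooth exponential* of $E$ is an lcs $X$ with a map $\delta:E\to X$ such that:

* the map $\ell\mapsto\ell\circ\delta$ is a bijection $X'\to C^\infty(E)$;
* its inverse $f\mapsto\hat f$ sends bounded sets to pointwise bounded sets.

The second condition is automatic in a model whose co-Kleisli maps are the smooth maps. Indeed, for $u\in X$, currying shows that $f\mapsto\hat f(u)$ preserves smooth curves, and a smooth linear functional is bounded.

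Meise [Mei] proved non-nuclearity results for the usual topologies on smooth functions in infinite dimensions. The following statement in that spirit does not prescribe a topology.

**Proposition 6.2.** *Let $(E,\delta^1)$ be a reflexive smooth exponential of $\mathbb R$, and let $(X,\delta)$ be a reflexive smooth exponential of $E$. Then $X$ is not nuclear.*

*Proof.* Reflexive spaces are barrelled and locally complete.

*Step 1: a cube in $E$.* Choose a bounded sequence of bump functions $\phi_i\in C^\infty(\mathbb R)$ with $\phi_i(1/i)>0$ and $\phi_i(1/k)=0$ for $k\ne i$. The $\hat\phi_i$ are equicontinuous, so they define a continuous linear map $T:E\to\ell^\infty$.

Put $v_i=2^{-i}\delta^1(1/i)$. Then $Tv_i$ is $a_i$ times the $i$th unit vector, with $a_i>0$. The points $\delta^1(1/i)$ are weakly bounded, hence bounded. So
$$Q=\Big\{\sum_it_iv_i:0\le t_i\le1\Big\}$$
is compact in some Banach space $E_B$. By (F3), every smooth function on $E$ is bounded on $Q$. Thus $\delta(Q)$ is bounded in $X$.

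*Step 2: many small bumps.* For each $n\ge1$, choose $\psi_n\in C_c^\infty((-\frac12,\frac12)^n)$ with $\psi_n(0)=1$. For an integer $N_n$ and $k\in\{1,\dots,N_n\}^n$, define on $\ell^\infty$
$$g_{n,k}(y)=N_n^{-n}\,\psi_n\Big(\frac{N_ny_1}{a_1}-k_1,\dots,\frac{N_ny_n}{a_n}-k_n\Big).$$
For fixed $n$ these functions have disjoint supports. So if $|c_k|\le1$, the $m$th derivative of $\sum_kc_kg_{n,k}$ has norm at most $C_{n,m}N_n^{m-n}$ everywhere, where $C_{n,m}$ does not depend on $N_n$. Choose $N_n$ so that this bound is at most $2^{-n}$ for all $m<n$.

For each $m$, the finite sums $\sum_{n,k}c_{n,k}g_{n,k}$ with $|c_{n,k}|\le1$ now have uniformly bounded $m$th derivatives. Put $f_{n,k}=g_{n,k}\circ T$. By the chain rule, the corresponding sums of the $f_{n,k}$ form a bounded subset of $C^\infty(E)$. Since $X$ is barrelled,
$$S:X\to\ell^1,\qquad Su=\big(\hat f_{n,k}(u)\big)_{n,k}$$
is well defined and continuous.

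The points $x_{n,k}=\sum_{i\le n}(k_i/N_n)v_i$ lie in $Q$, and $f_{n,k}(x_{n,k})=N_n^{-n}$. Therefore
$$\sum_{n,k}f_{n,k}(x_{n,k})=\sum_n1=\infty. \tag{5}$$

*Step 3: the contradiction.* If $X$ were nuclear, $S$ would be a nuclear map. That is, $Su=\sum_m\theta_m\ell_m(u)y_m$ with $\theta\in\ell^1$, with $(\ell_m)$ equicontinuous, and with $\|y_m\|_1\le1$. The $\ell_m$ are uniformly bounded on $\delta(Q)$, say by $C$. Then
$$\sum_{n,k}f_{n,k}(x_{n,k})\le C\sum_m|\theta_m|\sum_{n,k}|(y_m)_{n,k}|\le C\|\theta\|_1,$$
contradicting (5). ∎

Propositions 6.1 and 6.2 prove Theorem C.
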